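\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Viscous Hamilton--Jacobi equations on perforated domains]
{Homogenization of viscous Hamilton--Jacobi equations on perforated domains: optimal rates and strange terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We homogenize the Dirichlet problem for $u_t+H(x/\ep,Du)=\ep\Delta u$ on periodically perforated domains, for possibly nonconvex Hamiltonians of any growth $m>1$. For holes of the size of the period, the limit is an obstacle problem, and the optimal rate outside a boundary layer is $\mathcal O(\ep^{\min\{1/2,\,m-1\}})$. For smaller holes we identify the limit at every size. If $m<n/(n-1)$, holes of arbitrary shape and critical capacity produce a $u$-dependent effective Hamiltonian, given by a cell problem with a Dirac mass. If $m\ge n/(n-1)$, spherical holes leave the Hamiltonian unchanged and lift the obstacle by an explicit amount.
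\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $\Om\subset\R^n$ be a $\Z^n$-periodic domain, and put $\Om_\ep=\ep\Om$. This paper concerns the problem
\begin{equation}\label{eq:eps}
\left\{\begin{aligned}
u^\ep_t+H\left(\tfrac x\ep,Du^\ep\right)&=\ep\Delta u^\ep &&\text{in }\Om_\ep\times(0,\infty),\\
u^\ep&=b\left(x,\tfrac x\ep\right) &&\text{on }\partial\Om_\ep\times(0,\infty),\\
u^\ep&=g &&\text{on }\Om_\ep\times\{0\}.
\end{aligned}\right.
\end{equation}
Without the diffusion, and for convex $H$, Han and Tu \cite{HT} proved that $u^\ep$ converges at the rate $\mathcal O(\ep)$ to the solution of
\begin{equation}\label{eq:lim}
\max\{u-\ol b,\ u_t+\ol H(Du)\}=0\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=g,
\end{equation}
where $\ol b(x)=\min_{y\in\partial\Om}b(x,y)$ and $\ol H$ is the state-constraint effective Hamiltonian.

To define $\ol H$ in the viscous case, write $\cL_p[w]=-\Delta w+H(y,p+Dw)$. For an open set $U\subset\T^n$, let
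\[
\ol H_U(p)=\inf\{\Lambda:\ \cL_p[w]\le\Lambda\text{ in }U\text{ for some }w\in C^2(U)\},
\]
and set $\ol H=\ol H_\Om$. With diffusion, there is a cost both for avoiding a hole and for reaching a prescribed part of it. The correctors become singular, and the size of the holes matters. We determine the rate of convergence for a fixed $\Om$, and the limit equation when the holes shrink.

\subsection{Relevant Literature}
For first-order equations, the first rate of homogenization is due to Capuzzo-Dolcetta and Ishii \cite{CDI}, and the optimal rate in the convex case to Tran and Yu \cite{TY}. Perforated domains were treated qualitatively by Horie and Ishii \cite{HI} and quantitatively in \cite{HJMT,HT}. See also \cite{HT2,SY}.

For viscous equations in the whole space, Qian, Sprekeler, Tran and Yu \cite{QSTY} obtained the optimal general rate $\mathcal O(\sqrt\ep)$. Faster rates hold for power-type Hamiltonians \cite{LTY,CCCPQ}. The proof in \cite{QSTY} uses a uniform Lipschitz bound on $u^\ep$ and bounded smooth correctors. Neither is available for \eqref{eq:eps}, and we know of no earlier homogenization theorem for this problem in the generality considered here.

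The viscous state-constraint problem goes back to Lasry and Lions \cite{LL}. Barles, Porretta and Tabet Tchamba \cite{BPT} found unbounded corrections, of order up to $t^{2-m}$, in the large-time behavior of the subquadratic Dirichlet problem on a bounded domain. Under hyperbolic rescaling, this order becomes $\ep^{m-1}$.

The appearance of a ``strange term'' for holes of critical capacity was established for the Laplacian by Cioranescu and Murat \cite{CM}. See \cite{CD} for an elliptic problem with quadratic gradient growth. The exponent $n/(n-1)$ is the known threshold for isolated singularities of $-\Delta w+|Dw|^m=0$ \cite{BGV}.

\subsection{Settings}
Fix $m>1$ and put
\[
\beta=\frac1{m-1},\qquad m_*=\frac n{n-1},\qquad \Psi(r)=\int_r^1s^{-\beta}\,ds .
\]
Note that $m\beta=\beta+1$. The following assumptions are in force throughout.
\begin{itemize}
\item[$(\mathcal A_1)$] $H\in C^1(\T^n\times\R^n)$, $|D_yH|\le C_0(1+|p|^m)$, and $|D_pH|\le C_0(1+|p|^{m-1})$.
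\item[$(\mathcal A_2)$] $p\cdot D_pH-H\ge C_0^{-1}|p|^m-C_0$.
\item[$(\mathcal A_3)$] $g$ and $b$ are bounded and Lipschitz, $b(x,\cdot)$ is periodic, and $g\le\ol b$.
\end{itemize}
Convexity is not assumed. For example, $H$ may be any $C^1$ function that is positively $m$-homogeneous in $p$ and positive for $p\ne0$, plus any globally Lipschitz $C^1$ function.

For $m>2$ the boundary values may be lost \cite{BD}, so we use the generalized Dirichlet condition. Consider functions on $\ol\Om_\ep\times[0,\infty)$ that are bounded on bounded time intervals.
\begin{itemize}
\item A \emph{subsolution} is an upper semicontinuous viscosity subsolution in the interior that is at most $g$ on $\Om_\ep\times\{0\}$ and at most $b$ on $\partial\Om_\ep\times[0,\infty)$.
\item A \emph{supersolution} is lower semicontinuous and at least $g$ at $t=0$. For $t>0$, it satisfies the viscosity inequality in the interior and at every boundary point where it is less than $b$.
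\end{itemize}
A \emph{solution} is a function whose semicontinuous envelopes are a subsolution and a supersolution. Perron's method \cite{CIL} provides one. Our results hold for every solution, and $u^\ep$ denotes the appropriate envelope in each argument. The first-order limit problems below have unique viscosity solutions that are bounded and Lipschitz on bounded time intervals. For \eqref{eq:lim}, the Lipschitz bound is global.

\subsection{Main results}
We begin with a fixed perforation.
\begin{itemize}
\item[$(\mathcal D_1)$] $\Om$ is open, connected and $\Z^n$-periodic, with nonempty smooth boundary.
\end{itemize}
Fix $d\in C^\infty(\T^n)$ with $|d|\le\frac12$ that is positive in $\Om$, negative outside $\ol\Om$, and equal to the signed distance near $\partial\Om$.

\begin{thm}\label{thm:rate}
Assume $(\mathcal D_1)$, and let $\gamma=\min\{\frac12,m-1\}$. Let $u^\ep$ solve \eqref{eq:eps} and let $u$ solve \eqref{eq:lim}. There is $C=C(H,\Om,g,b)$ such that, for $\ep\in(0,1)$, $x\in\Om_\ep$ and $t\ge0$,
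\[
-C(1+t)\ep^\gamma\le u^\ep(x,t)-u(x,t)\le C(1+t)\ep^\gamma+C\ep\,\Psi\big(d(x/\ep)\big).
\]
\end{thm}

The last term is $\mathcal O(\ep^\gamma)$ where $d(x/\ep)\ge\ep^\gamma$, and it is $\mathcal O(\ep)$ everywhere if $m>2$. For $m\le2$ it accounts for the boundary layer in which $u^\ep$ rises to $b$.

\begin{prop}\label{prop:sharp}
The exponent $\gamma$ is optimal, in the following sense.
\begin{itemize}
\item[(i)] If $1<m<2$, then for every $\Om$ satisfying $(\mathcal D_1)$ there are $H,g,b$, a point $y\in\Om$ and $c>0$ such that $|u^\ep-u|(\ep y,1)\ge c\,\ep^{m-1}$ for all small $\ep$.
\item[(ii)] If $m>1$ and $n\ge3$, there are $\Om,H,g,b$, a point $y\in\Om$ and $c>0$ such that $|u^\ep-u|(\ep y,1)\ge c\sqrt\ep$ for all small $\ep$.
\end{itemize}
\end{prop}

We next let the holes shrink.
\begin{itemize}
\item[$(\mathcal D_2)$] $\Om_\ep=\ep\big(\R^n\setminus(\cK_\ep+\Z^n)\big)$, where $\cK_\ep\subset\ol B_\eta$ is the closure of a nonempty smooth open set and $\eta=\eta(\ep)\to0$. The datum $b=b(x)$ does not oscillate.
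\end{itemize}
Let $\phi_\sigma$ be a standard radial mollifier supported in $B_\sigma$, regarded as a function on $\T^n$. Let $F^\sigma(p,\mu)$ be the unique constant for which
\begin{equation}\label{eq:dirac}
\cL_p[v]+\mu\phi_\sigma=F^\sigma(p,\mu)\quad\text{on }\T^n
\end{equation}
has a solution. For $m<m_*$ we show that $F=\lim_{\sigma\to0}F^\sigma$ exists. Thus $F$ is the ergodic constant of the cell problem with the point source $\mu\delta_0$. It is nondecreasing in $\mu$, tends to $+\infty$ as $\mu\to+\infty$, and has a finite limit $F(p,-\infty)$ as $\mu\to-\infty$.

The size of a hole is measured by a number $\ell_\ep$. Let $\Gamma$ be the fundamental solution of $-\Delta$.
\begin{itemize}
\item If $m<m_*$, then $\ell_\ep$ is the constant value on $\cK_\ep$ of the convolution of $\Gamma$ with the equilibrium probability measure of $\cK_\ep$. For $n\ge3$, this is the reciprocal of the Newtonian capacity.
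\item If $m\ge m_*$, we take $\cK_\ep=\ol B_\eta$ and set
\[
\ell_\ep=\int_\eta^{1/2}r^{1-n}I(r)^{-\beta}\,dr,\qquad I(r)=(m-1)\int_r^1s^{-(n-1)(m-1)}\,ds.
\]
\end{itemize}
We say that a limit holds \emph{away from the holes} if it holds uniformly on $\{\dist(x/\ep,\Z^n)\ge r\}\times[0,T]$ for all $r,T>0$.

\begin{thm}\label{thm:dilute}
Assume $(\mathcal D_2)$ and $\ep\ell_\ep\to\kappa\in[0,\infty]$. Then $u^\ep\to u$ away from the holes, where $u(\cdot,0)=g$ and $u$ solves the following equation.
\begin{itemize}
\item[(i)] If $m<m_*$, then
\[
\begin{aligned}
\max\{u-b,\ u_t+F(Du,-\infty)\}&=0 &&\text{if }\kappa=0,\\
u_t+F\left(Du,\tfrac{u-b}{\kappa}\right)&=0 &&\text{if }0<\kappa<\infty,\\
u_t+\ol H_{\T^n}(Du)&=0 &&\text{if }\kappa=\infty.
\end{aligned}
\]
\item[(ii)] If $m\ge m_*$, $\cK_\ep=\ol B_\eta$, and $H(y,p)/|p|^m\to1$ as $y\to0$ and $|p|\to\infty$, then
\[
\max\{u-b-\kappa,\ u_t+\ol H_{\T^n}(Du)\}=0,
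\]
with no obstacle when $\kappa=\infty$.
\end{itemize}
\end{thm}

For balls in dimension $n\ge3$, the order of $\ell_\ep$ is as follows.
\[
\begin{array}{c|c|c|c|c}
1<m<m_* & m=m_* & m_*<m<2 & m=2 & m>2\\ \hline
\eta^{2-n} & \eta^{2-n}|\log\eta|^{1-n} & \eta^{-\frac{2-m}{m-1}} & |\log\eta| & 1
\end{array}
\]
In particular, for $m>2$ arbitrarily small balls impose the full obstacle $b$. We do not obtain a rate in Theorem~\ref{thm:dilute}, and we do not treat other shapes in part (ii).

The main tool is the observation that dilating a solution by $1\pm\la$ and adding a suitable singular function makes it strict, with a margin that blows up at the holes. This margin absorbs unbounded errors at a cost of only $\mathcal O(\la)$. Dilations and normal shifts of state-constraint solutions were used for $|p|^m$ in \cite{LL,BPT}. We combine them with a Lipschitz estimate in $p$ for the \emph{logarithm} of the corrector. This allows the doubling argument of \cite{QSTY} to be carried out with singular correctors and without any regularity of $u^\ep$.

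\subsection*{Notations}
Periodic sets and functions are identified with sets and functions on $\T^n$, where $|y|$ means $\dist(y,\Z^n)$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. Positive constants $c,C$ may change from line to line.

\subsection*{Organization of this paper}
Section~\ref{sec:pre} contains the basic inequalities, and Section~\ref{sec:cell} constructs the correctors. Theorem~\ref{thm:rate} is proved in Section~\ref{sec:rate}, Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}, and Theorem~\ref{thm:dilute} in Section~\ref{sec:dilute}. The Appendix gives the interior estimate.

\section{Dilations and interior estimates}\label{sec:pre}

By $(\mathcal A_2)$,
\begin{equation}\label{eq:ray}
\frac{d}{dr}\,\frac{H(y,rq)-C_0}{r}\ge C_0^{-1}r^{m-2}|q|^m\qquad(r>0).
\end{equation}
Together with $(\mathcal A_1)$, this gives $c|p|^m-C\le H\le C(1+|p|^m)$.

\begin{lem}\label{lem:dil}
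There are $c_1,C_1>0$ such that, for all $y,q,e$ and $\la\in[0,\frac12]$,
\[
\pm\big[H(y,(1\pm\la)q+\la e)-(1\pm\la)H(y,q)\big]\ge\la\big(c_1|q|^m-C_1-C_1|e|^m\big).
\]
With the lower sign and without the term $c_1|q|^m$, this holds for all $\la\in[0,1]$.
\end{lem}

\begin{proof}
For $e=0$, integrate \eqref{eq:ray} between $1$ and $1\pm\la$. Adding $\la e$ changes $H$ by at most $C\la|e|(1+|q|^{m-1}+|e|^{m-1})$, and Young's inequality gives the first assertion.

If $\theta=1-\la\le\frac12$, write $\theta q+\la e=\frac12(2\theta q)+\frac12(2\la e)$. Apply the first assertion, followed by $H(y,2\theta q)\le2\theta H(y,q)+C_0$, which comes from \eqref{eq:ray}.
\end{proof}

Put $C_2=2^mC_1$ and $\cM[\chi]=\Delta\chi-C_2|D\chi|^m$. Let $|p|,|p'|\le R$ and $|p-p'|\le\la\le1$. Taking $e=p+(p'-p)/\la+D\chi$ in Lemma~\ref{lem:dil}, we obtain
\begin{equation}\label{eq:mix}
\cL_{p'}[(1-\la)v+\la\chi]\le(1-\la)\cL_p[v]+\la\big(C_R-\cM[\chi]\big).
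\end{equation}

The next estimate is classical (compare \cite{LL}). A proof under our assumptions is in the Appendix.

\begin{lem}\label{lem:int}
If $v\in C^2(B_r(y))$, $r\le1$, and $\cL_p[v]=\Lambda$ with $|p|,|\Lambda|\le R$, then
\[
|Dv(y)|\le C_Rr^{-\beta},\qquad |D^2v(y)|\le C_Rr^{-\beta-1}.
\]
\end{lem}

We use three more standard facts.
\begin{itemize}
\item For $f\in C^1(\T^n)$, there is a unique constant $\Lambda$ such that $\cL_p[v]=\Lambda+f$ has a solution $v\in C^2(\T^n)$. It is continuous in $(p,f)$, and $\|Dv\|_\infty$ is bounded in terms of $|p|$ and $\|f\|_{C^1}$. See, for instance, \cite{QSTY}.
\item If $U$ contains a ball of radius $r$ and $|p|\le R$, then $\ol H_U(p)\ge-C_{r,R}$. To see this, multiply $\cL_p[w]\le\Lambda$ by $\zeta^{\beta+1}$ for a cutoff $\zeta$, integrate by parts, and use Young's inequality.
\item A solution of \eqref{eq:eps} can be compared with any smooth classical sub- or supersolution that has bounded derivatives and is ordered with the data. One adds the penalty $\tau\langle x\rangle+\tau'/(T-t)$, with $\tau\ll\tau'$, and considers an extremum. In particular, $|u^\ep|\le C(1+t)$.
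\end{itemize}

\section{The state-constraint cell problem}\label{sec:cell}

Assume $(\mathcal D_1)$, and put $U_s=\{d>s\}$ for small $|s|$. We have $\Psi''(r)=\beta r^{-\beta-1}$ and $|\Psi'(r)|^m=r^{-\beta-1}$, and $|Dd|=1$ near $\partial\Om$. Hence, for each sufficiently small $a>0$,
\begin{equation}\label{eq:layer}
\cM[a\Psi(d-s)]\ge c\,(d-s)^{-\beta-1}-C\qquad\text{in }U_s,
\end{equation}
uniformly in $s$.

\begin{prop}\label{prop:cell}
Let $R>0$. There are $s_0,C>0$ and, for $|s|<s_0$, lower semicontinuous functions $v^s:\T^n\times\ol B_R\to[1,\infty]$ with the following properties.
\begin{itemize}
\item[(a)] $v^s(\cdot,p)\in C^2(U_s)$ solves $\cL_p[v^s]=\ol H_{U_s}(p)$, and
\[
|\ol H_{U_s}(p)-\ol H_{U_{s'}}(p')|\le C(|s-s'|+|p-p'|).
\]
\item[(b)] $C^{-1}(1+\Psi(d-s))\le v^s\le C(1+\Psi(d-s))$ on $\ol U_s$, and $v^s=\infty$ elsewhere.
\item[(c)] No $C^2$ function touches $v^s(\cdot,p)$ from below at a point of $\partial U_s$.
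\item[(d)] $v^s(y,p')\le(1+C|p-p'|)\,v^s(y,p)$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1. Penalization.}
Let $f=((s-d)^+)^2$, and solve
\[
\cL_p[v_k]=\Lambda_k(p)+kf\qquad\text{on }\T^n.
\]
By the maximum principle, $\Lambda_k(p)$ is nonincreasing in $k$, and
\[
-C\le\ol H_{U_s}(p)\le\Lambda_k(p)\le\max H(\cdot,p).
\]
Call its limit $\Lambda^s(p)$. Inequality \eqref{eq:mix} with $\chi=0$ and the maximum principle give $|\Lambda_k(p)-\Lambda_k(p')|\le C|p-p'|$. These constants are independent of $s$ and $k$.

\smallskip\noindent{\bf Step 2. Uniform estimates.}
Let $d_1>0$ be small and put $s_0=d_1/4$. For $0<\tau\le d_1$, choose a nonnegative $\chi_\tau\in C^2(\T^n)$ equal to $a\Psi(d-s+\tau)$ on $\ol U_s$. For $0<\la\le1$ and $|p-p'|\le\la$, put
\[
W=(1-\la)v_k(\cdot,p')+\la\chi_\tau.
\]
By \eqref{eq:mix} and Step 1,
\[
\cL_p[W]\le\Lambda_k(p)+kf+\la\big(C-\cM[\chi_\tau]-kf\big).
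\]
By \eqref{eq:layer}, we can fix $d_1$ so that $\cM[\chi_\tau]\ge C+1$ on $\{s\le d\le d_1\}$, and so that $N=\{d>d_1/2\}$ is connected. For $k\ge k(\tau,s)$, the last bracket is negative on $\{d\le d_1\}$. Therefore
\begin{equation}\label{eq:maxin}
W-v_k(\cdot,p)\ \text{ attains its maximum over $\T^n$ in }\{d>d_1\}.
\end{equation}
Normalize $v_k(y_0,p)=0$ at a fixed point with $d(y_0)>d_1$. By Lemma~\ref{lem:int}, $v_k$ is bounded in $C^2(N)$. Taking $\la=1$ in \eqref{eq:maxin}, we get
\begin{equation}\label{eq:low}
v_k\ge\chi_\tau-C\qquad\text{on }\T^n,
\end{equation}
with $C$ independent of $\tau$.

Now take $\la=|p-p'|\le\frac12$ and $\tau=d_1$. The function
\[
z=\max_{\T^n}\big(W-v_k(\cdot,p)\big)-\big(W-v_k(\cdot,p)\big)
\]
is nonnegative and vanishes somewhere in $\{d>d_1\}$. Subtracting the two equations gives $|\Delta z|\le C|Dz|+C\la$ in $N$. The inhomogeneous Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} yields $z(y_0)\le C\la$. Hence
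\[
(1-\la)v_k(\cdot,p')\le v_k(\cdot,p)+C\la\qquad\text{on }\T^n.
\]
By \eqref{eq:low}, we may add a fixed constant so that $v_k\ge1$. Then $v_k$ satisfies (d), first for nearby $p,p'$ and then in general by iteration.

\smallskip\noindent{\bf Step 3. The limit.}
Along a subsequence, $v_k$ converges locally uniformly in $U_s\times\ol B_R$. Let $v^s$ be the lower half-relaxed limit of this subsequence on $\T^n\times\ol B_R$. It satisfies (d), and it solves $\cL_p[v^s]=\Lambda^s(p)$ classically in $U_s$.

The lower bound in (b) follows from \eqref{eq:low} as $\tau\to0$. The upper bound follows by integrating the estimate of Lemma~\ref{lem:int} along normals. If $\zeta$ is a smooth function supported in a ball whose closure misses $\ol U_s$, then $\cL_p[\zeta]<\Lambda_k+kf$ on that ball for large $k$. Thus $v_k\ge\zeta$ there, and so $v^s=\infty$ outside $\ol U_s$.

Suppose that $\varphi$ touches $v^s(\cdot,p)$ from below at $y_1\in\partial U_s$. For every $A>0$, the function
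\[
\varphi_A=\varphi-(d-s)+A(d-s)^2-|y-y_1|^2
\]
touches it strictly from below near $y_1$. Since $\cL_p[v_k]\ge\Lambda_k$, we obtain $\cL_p[\varphi_A](y_1)\ge\Lambda^s(p)$. This is false for large $A$, which proves (c).

\smallskip\noindent{\bf Step 4. Dependence on the domain.}
Suppose that $w$ is $C^2$ near $\ol U_s$ and $\cL_p[w]\le\Lambda$ on $\ol U_s$. For any $\tau>0$, an extension of $w$ satisfies $\cL_p[w]\le\Lambda+\tau+kf$ on $\T^n$ when $k$ is large. Hence $\Lambda^s(p)\le\Lambda$. In particular,
\[
\Lambda^{s'}\le\ol H_{U_s}\le\Lambda^s\qquad\text{for }s<s'.
\]
To finish (a), it suffices to show that $\Lambda^s\le\Lambda^{s'}+C(s'-s)$ for small $s'-s$.

Put $\delta=d-s'$ and $W=(1-\la)v^{s'}+\la a\Psi(\delta)$. By \eqref{eq:mix}, \eqref{eq:layer} and Lemma~\ref{lem:int}, in $U_{s'}$ we have
\[
\cL_p[W]\le\Lambda^{s'}+\la(C-c\delta^{-\beta-1}),\qquad |DW|^m+|D^2W|\le C\delta^{-\beta-1}.
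\]
Let $\rho=2(s'-s)$ and $S(y)=y+\rho Dd(y)$. Then $S(\ol U_s)\subset U_{s'}$, and $(\mathcal A_1)$ gives
\[
\cL_p[W\circ S]\le\big(\cL_p[W]+C\rho\,\delta^{-\beta-1}\big)\circ S\qquad\text{on }\ol U_s.
\]
If $\la$ is a large fixed multiple of $\rho$, the right side is at most $\Lambda^{s'}+C\rho$.
\end{proof}

For small $\la>0$ and $s=\pm\la$, define
\[
\psi=\begin{cases}1+\Psi(d-s)&\text{if }m\le2,\\ 1&\text{if }m>2,\end{cases}
\qquad V^\pm=(1\pm\la)v^{\pm\la}\mp\la a\psi .
\]
In both cases $v^s$ is comparable to $\psi$ in $U_s$. We decrease $a$ so that $a\psi\le v^s$, and we set $V^+=\infty$ where $v^\la=\infty$. Then $V^+\ge v^\la$ is lower semicontinuous and has property (c). By (b) and (d),
\begin{equation}\label{eq:Vlip}
0\le V^\pm\le C\psi,\qquad |V^\pm(y,p)-V^\pm(y,p')|\le C\psi(y)|p-p'|\qquad\text{in }U_{\pm\la}.
\end{equation}

\begin{lem}\label{lem:stable}
For every $K\ge1$ there is $C_K$ such that, for all small $\la$, all $y\in U_{\pm\la}$, $|p|\le R$, $|e|\le K\psi(y)$ and $|h|\le\la^2$,
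\[
\pm\big[-\Delta V^\pm(y,p)+H\big(y-h,\,p+DV^\pm(y,p)+\la e\big)-\ol H(p)\big]\ge\la\big(K\psi(y)-C_K\big).
\]
\end{lem}

\begin{proof}
Put $q=p+Dv^{\pm\la}$ and $e'=e\mp p\mp aD\psi$. The momentum in the statement is $(1\pm\la)q+\la e'$. For $h=0$, Lemma~\ref{lem:dil} and Proposition~\ref{prop:cell}(a) bound the left side from below by
\[
\la\big(\cM[a\psi]+c_1|q|^m-C_K\psi^m\big).
\]
The shift by $h$ costs at most $C\la^2(|q|^m+|D\psi|^m+K^m\psi^m)$. This settles the case $m>2$, where $\psi=1$. For $m\le2$, use \eqref{eq:layer}, the bound $|D\psi|^m\le C(d-s)^{-\beta-1}$, and the fact that $\psi^m=o\big((d-s)^{-\beta-1}\big)$ as $d-s\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

We first show how an upper bound spreads through a cell.

\begin{lem}\label{lem:spread}
Let $W$ be bounded and upper semicontinuous on $\ol\Om\times[0,T)$, with $W_t-\Delta W+H(y,DW)\le L$ in the interior. Let $B_r\subset B_{2r}\subset B_{3r}$ be concentric balls with $r\le1$. Suppose that $W\le M$ on
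\[
\big[(\ol B_r\cap\Om)\cup(B_{3r}\cap\partial\Om)\big]\times[0,T)\quad\text{and on}\quad(B_{3r}\cap\Om)\times\{0\}.
\]
Then $W\le M+C_Lr^{1-\beta}$ on $(\ol B_{2r}\cap\Om)\times[0,T)$.
\end{lem}

\begin{proof}
Let $z$ be the center and $\varphi(y)=A(9-|y|^2)^{-\beta}$. Since $m(\beta+1)\ge\beta+2$, the quantity $-\Delta\varphi+c|D\varphi|^m$ tends to $+\infty$ with $A$, uniformly on $\{1\le|y|<3\}$. For large $A$, the function
\[
M+r^{1-\beta}\varphi\big((y-z)/r\big)+\tau/(T-t)
\]
is therefore a strict supersolution on the annulus. It blows up on $\partial B_{3r}$. Compare it with $W$ and let $\tau\to0$.
\end{proof}

Two points of $\{d\ge\rho\}$ at bounded distance can be joined, within a bounded region, by a chain of balls $B_{r_j}(z_j)$ such that
\[
r_j\simeq d(z_j)\ge c\rho,\qquad B_{3r_j}(z_j)\subset\Om,\qquad \ol B_{r_{j+1}}(z_{j+1})\subset\ol B_{2r_j}(z_j).
\]
By following the normals near $\partial\Om$, we need only boundedly many balls of each dyadic size. Along such a chain, Lemma~\ref{lem:spread} transmits an upper bound at a total cost of at most $C\Psi(\rho)$, provided that the bound holds at $t=0$.

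\begin{proof}[Proof of Theorem \ref{thm:rate}]
We may assume that $\ep$ is small. Put $\la=\ep^\gamma$. The choice of $\gamma$ ensures that
\begin{equation}\label{eq:scales}
\ep\le\la^2,\qquad \ep\Psi(\la/2)\le C\la .
\end{equation}
Let $L\ge1$ be a Lipschitz constant of $u$, and take $R=L$ in Section~\ref{sec:cell}.

\smallskip\noindent{\bf Step 1. The obstacle.} We claim that
\begin{equation}\label{eq:obst}
u^\ep(x,t)\le\ol b(x)+C\la\qquad\text{if }d(x/\ep)\ge\la/2.
\end{equation}
Choose $y_*\in\partial\Om$ with $|y_*-x/\ep|\le\sqrt n$ and $b(x,y_*)=\ol b(x)$. Let $W(y,t)=u^\ep(\ep y,\ep t)/\ep$. The closed ball of radius $\la$ centered at $y_*-\la Dd(y_*)$ misses $\Om$. By $(\mathcal A_3)$, Lemma~\ref{lem:spread} applies to this ball with $M=(\ol b(x)+C\la)/\ep$. It bounds $W$ on a ball of radius $c\la$ centered at depth $\la/2$. A chain from there to $x/\ep$, together with \eqref{eq:scales}, gives \eqref{eq:obst}.

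\smallskip\noindent{\bf Step 2. The upper bound outside the layer.}
Let $M=1+L+\max_{|p|\le L}|\ol H(p)|$, and extend $u$ by $u(x,s)=g(x)+Ms$ for $s<0$. No smooth function touches this extension from below at $s=0$. Hence $u_t+\ol H(Du)\ge0$ in the subset $\{u<\ol b\}$ of $\R^n\times\R$.

Fix $T>0$, a large constant $A$, and a small $\tau>0$. Consider
\begin{align*}
\Phi={}&u^\ep(x,t)-u(z,s)-\ep V^+\left(\tfrac x\ep+h,p\right)
-\frac{|x-z|^2+|x-z-\la p|^2+|t-s|^2}{2\la}\\
&-A\la t-\frac{|h|^2}\tau-\tau\langle x\rangle-\frac\tau{T-t}
\end{align*}
for $x\in\ol\Om_\ep$, $t\in[0,T)$, $|p|\le L$, and unrestricted $z,s,h$. This function attains a finite maximum, and we work at a maximum point.

For small $\tau$ we have $|h|\le\la^2$. Put $y=x/\ep+h$. Since $V^+(y,p)$ is finite, $y\in\ol U_\la$. Varying $h$ and using property (c), we see that $y\in U_\la$. In particular, $d(x/\ep)\ge\la/2$.

Put $\xi=(x-z)/\la$ and $\zeta=\xi-p$. Optimality in $(z,s)$ gives
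\[
|p+2\zeta|\le L,\qquad |t-s|\le M\la.
\]
Thus $|\xi|\le L$, and $\xi$ is an admissible competitor for $p$. By \eqref{eq:Vlip}, $\frac\la2|\zeta|^2\le C\ep\psi(y)|\zeta|$. Hence, by \eqref{eq:scales},
\begin{equation}\label{eq:zeta}
|\zeta|\le C\la\psi(y).
\end{equation}

Suppose that $t>0$ and $u(z,s)<\ol b(z)$. The two viscosity inequalities give
\begin{gather*}
\frac{t-s}\la+\ol H(p+2\zeta)\ge0,\\
A\la+\frac{t-s}\la-\Delta V^+(y,p)+H\big(y-h,\,p+DV^+(y,p)+2\zeta+\tau D\langle x\rangle\big)\le\frac{C\ep}\la\le C\la .
\end{gather*}
We have $|\ol H(p+2\zeta)-\ol H(p)|\le C\la\psi(y)$. By \eqref{eq:zeta} and Lemma~\ref{lem:stable}, with a sufficiently large fixed $K$, subtraction gives $A\le C$. Choose $A$ to violate this.

It follows that $t=0$ or $u(z,s)\ge\ol b(z)$. By the initial condition or by \eqref{eq:obst},
\[
\max\Phi\le u^\ep(x,t)-u(z,s)\le C\la .
\]
Evaluate $\Phi$ at $z=x$, $s=t$, $p=h=0$, and let $\tau\to0$. By \eqref{eq:Vlip} and \eqref{eq:scales},
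\begin{equation}\label{eq:upper}
u^\ep(x,t)-u(x,t)\le C(1+t)\la\qquad\text{if }d(x/\ep)\ge2\la.
\end{equation}

\smallskip\noindent{\bf Step 3. The layer.}
Let $0<d(x_0/\ep)<2\la$ and $t_0\ge0$. For $|x-x_0|\le C\ep$ and $t<t_0+\la$, the bound
\[
u^\ep(x,t)+Lt\le u(x_0,t_0)+Lt_0+C(1+t_0)\la
\]
holds at $t=0$, and also where $d(x/\ep)\ge2\la$, by \eqref{eq:upper}. Apply Lemma~\ref{lem:spread} to the rescaling of $u^\ep+Lt$, along a chain from the interior of the cell to $x_0/\ep$. This gives the stated upper bound at $(x_0,t_0)$.

\smallskip\noindent{\bf Step 4. The lower bound.}
Now extend $u$ by $g-Ms$ for $s<0$, so that $u_t+\ol H(Du)\le0$ in $\R^n\times\R$. The function $V^-(\cdot,p)$ is $C^2$ near $\ol\Om$, and $0\le\ep V^-\le C\la$ on $\ol\Om$ by \eqref{eq:scales}. Minimize
\begin{align*}
&u^\ep(x,t)-u(z,s)-\ep V^-\left(\tfrac x\ep,p\right)
+\frac{|z-x|^2+|z-x-\la p|^2+|t-s|^2}{2\la}\\
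&\qquad+A\la t+\tau\langle x\rangle+\frac\tau{T-t}.
\end{align*}
At a minimum point, put $y=x/\ep$ and $\zeta=(z-x)/\la-p$. As in Step 2, we have $|p+2\zeta|\le L$, $|x-z|+|t-s|\le C\la$, and \eqref{eq:zeta}.

If $u^\ep$ satisfies the supersolution inequality at $(x,t)$, then
\begin{gather*}
\frac{s-t}\la+\ol H(p+2\zeta)\le0,\\
-A\la+\frac{s-t}\la-\Delta V^-+H\big(y,\,p+DV^-+2\zeta-\tau D\langle x\rangle\big)\ge-C\la.
\end{gather*}
For large $A$, this contradicts Lemma~\ref{lem:stable}. Thus either $t=0$, or $x\in\partial\Om_\ep$ and $u^\ep(x,t)\ge\ol b(x)$. In both cases $u^\ep(x,t)\ge u(x,t)$, so the minimum is at least $-C\la$. Evaluating on the diagonal with $p=0$ and letting $\tau\to0$ completes the proof.
\end{proof}

Note that the upper bound on $[0,T)$ uses only that $u^\ep$ is a subsolution on $[0,T)$.

\section{Optimality of the rate of convergence}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
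(i) Fix $y_*\in\partial\Om$, and take
\[
H=|p|^m-1,\qquad g=0,\qquad b(x,y)=\dist(y,y_*+\Z^n).
\]
Then $\ol b=0$ and $\ol H(0)\le-1$, so $u=0$.

Use orthonormal coordinates in which $e_1=Dd(y_*)$. Choose an integer $j\ge1$ such that $k=j+n-2>\beta$, and put
\[
\chi(y)=|y|^{-k}-4|y|^{-k-j}\operatorname{Re}(y_1+iy_2)^j .
\]
The second term is harmonic, being a Kelvin transform. For $|y|\ge1$ we therefore have
\[
\Delta\chi=kj|y|^{-k-2}\ge c|D\chi|^m,\qquad |\chi|\le5.
\]
Since $\chi(e_1)=-3$, we also have $\chi\le-1$ on some ball $B_{c_0}(e_1)$.

Let $\rho=\ep^{m-1}$ and $z=y_*-\rho e_1$, so that $|y-z|\ge\rho$ on $\ol\Om$. For a small fixed $a\le c_0/6$, the function $a\rho^{1-\beta}\chi((y-z)/\rho)$ is a subsolution of $-\Delta w+|Dw|^m=0$ on $\ol\Om$. It tends to zero in $C^2$ outside $B_{1/8}(y_*)$. Cut it off in $B_{1/4}(y_*)\setminus B_{1/8}(y_*)$, and call the periodic extension $W$. Since $\ep\rho^{1-\beta}=\rho$, for small $\ep$ we have, on $\ol\Om$,
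\[
-\Delta W+|DW|^m\le\tfrac12,\qquad |\ep W|\le5a\rho,
\]
and $\ep W\le-a\rho$ within distance $c_0\rho$ of $y_*+\Z^n$.

Choose a smooth $\theta(t)\le a\rho$ with $\theta(0)=-5a\rho$, $\theta(1)=a\rho$ and $|\theta'|\le\frac14$. Then $\ep W(x/\ep)+\theta(t)$ is a classical subsolution lying below $g$ and $b$. Therefore $u^\ep(\ep y,1)\ge a\ep^{m-1}$ for every $y\in\Om$ with $\dist(y,y_*+\Z^n)\ge\frac14$.

\smallskip
(ii) We adapt the flat-Hamiltonian example of \cite{QSTY}. Let $\Om=\Om'\times\R$, where $\Om'\subset\R^{n-1}$ satisfies $(\mathcal D_1)$. Let $\Lambda$ be the value at $0$ of the effective Hamiltonian of $|p'|^m$ in $\Om'$. Take
\[
H=|p'|^m+\big((|p_n|-1)^+\big)^m-\Lambda,\qquad g=-\min\{|x_n|,1\},\qquad b=0.
\]
Since $\ol H(0,p_n)\le0$ for $|p_n|\le1$, the function $g$ is a subsolution of \eqref{eq:lim}. Thus $u=0$ on $\{x_n=0\}$.

Let $\theta(x_n,t)$ solve $\theta_t=\ep\theta_{x_nx_n}$ with initial value $g$. Then $|\theta_{x_n}|\le1$ and $\theta(0,1)\le-c\sqrt\ep$. Construct $V^+$ for $\Om'$ with $\la=\ep$, and maximize
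\[
u^\ep(x,t)-\theta(x_n,t)-\ep V^+(x'/\ep+h,0)-A\ep t-|h|^2/\tau-\tau\langle x\rangle-\tau/(2-t).
\]
As in Step 2 above, a maximum point has $x\in\Om_\ep$. For large $A$ and small $\tau$, Lemma~\ref{lem:stable} forces $t=0$, so the maximum is nonpositive. For fixed $y'\in\Om'$, we conclude that $u^\ep((\ep y',0),1)\le-c\sqrt\ep+C\ep$.
\end{proof}

\section{Homogenization in a dilute setting}\label{sec:dilute}

Put $\nu=(n-1)(m-1)$, so that $m<m_*$ if and only if $\nu<1$. All radial barriers below come from one identity. If $A\ge0$ and $Z=Z(r)>0$, then
\begin{equation}\label{eq:rad}
\chi'(r)=e^{Ar}r^{1-n}Z^{-\beta}\quad\Longrightarrow\quad
\Delta\chi=A\chi'-\beta r^\nu Z'\,e^{-(m-1)Ar}(\chi')^m .
\end{equation}

\subsection{The cell problem with a point source}
Suppose that $m<m_*$. For $\sigma\le\frac14$, put $\Gamma^\sigma=\Gamma-\Gamma*\phi_\sigma$. By Newton's theorem, this function is nonnegative and supported in $\ol B_\sigma$. We regard it as periodic. Away from $0$,
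\[
\Delta\Gamma^\sigma=\phi_\sigma,\qquad \Gamma^\sigma+|D\Gamma^\sigma|\le C|y|^{1-n}\mathbf 1_{B_\sigma}.
\]
Choose $\alpha$ with $(n-1)m<\alpha<n$. Fix a nonpositive $\omega\in C^\infty(\T^n\setminus\{0\})$ that is radial near $0$, with $\omega'(r)=r^{1-\alpha}$ there. Then $|D\omega|\le C|y|^{1-n}$, and $\Delta\omega=(n-\alpha)|y|^{-\alpha}$ near $0$.

Put $E_{\sigma,A}=|y|^{1-n}(1+A\mathbf 1_{B_\sigma})$. For all $K,A\ge0$,
\begin{equation}\label{eq:absorb}
K\,E_{\sigma,A}^m\le\Delta\omega+C_K\qquad\text{if }\sigma\le\sigma(K,A),
\end{equation}
where $C_K$ does not depend on $A$.

\begin{prop}\label{prop:F}
If $m<m_*$, then $F^\sigma$ converges locally uniformly as $\sigma\to0$. The limit $F$ is locally Lipschitz and nondecreasing in $\mu$. Moreover, $F(p,0)=\ol H_{\T^n}(p)$, and both $F^\sigma$ and $F$ are at least $\mu+\inf H$.
\end{prop}

\begin{proof}
For $F^\sigma$, the lower bound follows by integrating \eqref{eq:dirac}. The monotonicity and the value at $\mu=0$ follow from the maximum principle.

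Let $v,v'$ solve \eqref{eq:dirac} with parameters $(\sigma,p,\mu)$ and $(\sigma',p',\mu')$. Assume that these parameters are bounded and that $|p-p'|+|\mu-\mu'|\le\la\le1$. Define $B$ and $\chi$ by
\[
\la B=(1-\la)\mu-\mu',\qquad
\la\chi=-(1-\la)\mu\Gamma^\sigma+\mu'\Gamma^{\sigma'}+\la B\,\Gamma^{1/4}+\la\omega .
\]
Then $|B|\le C$ and $|D\chi|\le CE_{\max\{\sigma,\sigma'\},1/\la}$. By \eqref{eq:mix} and \eqref{eq:absorb}, the function $w=(1-\la)v+\la\chi$ satisfies
\[
\cL_{p'}[w]+\mu'\phi_{\sigma'}\le(1-\la)F^\sigma(p,\mu)+C\la\qquad\text{in }\T^n\setminus\{0\},
\]
whenever $\sigma,\sigma'\le\sigma(\la)$.

The three multiples of $\Gamma$ cancel at $0$, so $w-v'-\la\omega$ is $C^2$. Since $\omega'(0+)=+\infty$, the maximum of $w-v'$ is attained away from $0$. Using also the lower bound on $F^\sigma$, we obtain
\[
F^{\sigma'}(p',\mu')\le F^\sigma(p,\mu)+C\la .
\]
This proves both the convergence and the Lipschitz continuity.
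\end{proof}

\subsection{Shrinking state constraints}
Let $P_\sigma=\T^n\setminus\ol B_\sigma$. As $\sigma\downarrow0$, the functions $\ol H_{P_\sigma}$ increase to a limit $H_*\le\ol H_{\T^n}$.

\begin{prop}\label{prop:shrink}
We have $H_*=\ol H_{\T^n}$ if $m\ge m_*$, and $H_*=F(\cdot,-\infty)$ if $m<m_*$. The function $H_*$ is continuous, and the limits in $\sigma$ and $\mu$ are locally uniform.
\end{prop}

\begin{proof}
Once the identities are proved, $H_*$ is both a supremum and an infimum of continuous functions. The last sentence then follows from Dini's theorem. Fix $p$.

\smallskip\noindent{\bf Case 1. $m\ge m_*$.}
Let $v_0$ solve $\cL_p[v_0]=\ol H_{\T^n}(p)$. There are $c,A>0$ such that
\[
H(y,p+Dv_0+e)-H(y,p+Dv_0)\ge c|e|^m-A|e|\qquad\text{for all }e.
\]
For $r>\sigma$, define $\chi$ by \eqref{eq:rad}, with $\chi(\frac14)=0$ and
\[
Z(r)=c(m-1)\int_\sigma^r(1-\sigma/s)^ms^{-\nu}\,ds .
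\]
Then $\cL_p[v_0-\chi]\ge\ol H_{\T^n}(p)$, and $-\chi\to+\infty$ as $r\downarrow\sigma$. Since $\nu\ge1$, we have $Z(\frac14)\to\infty$ as $\sigma\to0$. Hence $\chi$ can be cut off in $\{\frac14<r<\frac13\}$ with an error $o(1)$ in the inequality. Touching any subsolution in $P_{\sigma/2}$ from above with $v_0-\chi$ plus a constant gives $\ol H_{P_{\sigma/2}}(p)\ge\ol H_{\T^n}(p)-o(1)$.

\smallskip\noindent{\bf Case 2. $m<m_*$.}
For $\sigma'<\sigma$, equation \eqref{eq:dirac} shows that $\ol H_{P_\sigma}(p)\le F^{\sigma'}(p,\mu)$. Thus $\Lambda:=H_*(p)\le F(p,-\infty)$.

For the converse, let $\sigma\to0$ in the correctors for $P_\sigma$, after subtracting constants. By Lemma~\ref{lem:int}, and since $\beta>1$, we obtain a solution of $\cL_p[v]=\Lambda$ in $\T^n\setminus\{0\}$ with
\[
|Dv|\le C|y|^{-\beta},\qquad |v|\le C|y|^{1-\beta}.
\]
We shall weaken this singularity to that of $\Gamma$.

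Define $\chi$ by \eqref{eq:rad}, with $A=0$, $Z=N(r^{1-\nu}+\rho)$ and $\chi(\frac14)=0$. Let $\varphi_\rho$ be $-\chi$, cut off in $\{\frac14<r<\frac13\}$. For a large fixed $N$, we have $\cM[\varphi_\rho]\ge(\chi')^m$ in $B_{1/4}\setminus\{0\}$. The function $\chi'$ decreases in $r$, and it increases to $(Nr)^{-\beta}$ as $\rho\downarrow0$. In particular, $\varphi_\rho$ obeys the same bounds as $v$, uniformly in $\rho$. For each $\rho>0$, we also have $\varphi_\rho\le M_\rho\Gamma$ near $0$.

Given small $\la,r_1,\tau>0$, choose a smooth radial $\theta$ with values in $[0,1-\la]$ such that
\[
\theta=0\ \text{near }0,\qquad \theta=1-\la\ \text{outside }B_{r_1},\qquad |y||D\theta|+|y|^2|D^2\theta|\le\tau .
\]
A slowly varying function of $\log|y|$ has these properties. Let $w=\theta v+(1-\theta)\varphi_\rho$. Applying Lemma~\ref{lem:dil} pointwise, with $1-\theta$ in place of $\la$, gives
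\[
\cL_p[w]\le\Lambda+(1-\theta)\big(C-\cM[\varphi_\rho]\big)+C_\la\tau|y|^{-\beta-1}\mathbf 1_{\operatorname{supp}D\theta}.
\]
Choose $r_1$ so that $\cM[\varphi_\rho]\ge2C$ in $B_{r_1}\setminus\{0\}$ for all small $\rho$. Then choose $\tau$, and finally $\rho$, so small that the last term is at most $\frac\la2\cM[\varphi_\rho]$ on $\operatorname{supp}D\theta$. We obtain $\cL_p[w]\le\Lambda+C\la$ in $\T^n\setminus\{0\}$, with $C$ independent of $\la$.

Put $\mu=-M_\rho-1$ and $\tilde w=(1-\la)w+\mu\Gamma^\sigma+\la\omega$. Then $\tilde w\to-\infty$ at $0$. For small $\sigma$, \eqref{eq:mix} and \eqref{eq:absorb} give $\cL_p[\tilde w]+\mu\phi_\sigma\le\Lambda+C\la$. By the maximum principle, $F(p,\mu)\le\Lambda+C\la$. Let $\la\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dilute}}
We remove the profile of $u^\ep$ near the holes and then apply the following form of Evans's perturbed test function method \cite{Ev}.

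\begin{lem}\label{lem:ptf}
Fix $\sigma$. Let $\mu$ and $U$ be bounded and Lipschitz on $\R^n\times[0,T]$, with $U_t+F^\sigma(DU,\mu)\ge0$. Let $w^\ep$ be upper semicontinuous on $\ol\Om_\ep\times[0,T)$ and uniformly bounded above. Suppose that
\begin{equation}\label{eq:aux}
w^\ep_t+H(x/\ep,Dw^\ep)+\mu(x,t)\phi_\sigma(x/\ep)-\ep\Delta w^\ep\le0
\end{equation}
in the viscosity sense relative to that set, at every point where $w^\ep>U$. Then $w^\ep\le U+o(1)$ uniformly for $t\le T'$, for each $T'<T$.

It suffices to assume \eqref{eq:aux} for test functions whose gradient is at most a constant $R'$, depending only on $H$, $\sigma$, $\|\mu\|_\infty$ and $\operatorname{Lip}U$. The symmetric statement holds for supersolutions.
\end{lem}

\begin{proof}
Suppose not. After translating by elements of $\ep\Z^n$ and passing to limits in the translates of $U$ and $\mu$, we may assume that the upper half-relaxed limit $\ol w$ exceeds $U$ somewhere.

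Let $\ol w-\varphi$ have a strict local maximum, relative to $\R^n\times[0,T)$, at a point where $\ol w>U$. Let $v$ solve \eqref{eq:dirac} for the values of $(D\varphi,\mu)$ at that point. Along a subsequence, $w^\ep-\varphi-\ep v(x/\ep)$ has local maxima converging to that point, and $w^\ep>U$ at these maxima. Hence $\varphi_t+F^\sigma(D\varphi,\mu)\le0$ there, even if the point lies on $\{t=0\}$.

Extend $U$ to negative times as in Section~\ref{sec:rate}, with $\mu$ constant in time there. Maximize
\[
\ol w(x,t)-U(z,s)-\frac{|x-z|^2+|t-s|^2}{2\tau}-\tau\langle x\rangle-\frac{\tau'}{T-t}.
\]
For a small fixed $\tau'$ and all small $\tau$, a maximum point satisfies $\ol w(x,t)>U(x,t)$ and $|x-z|+|t-s|\le C\tau$. The gradients involved are at most $\operatorname{Lip}U+1$, which determines $R'$. Subtracting the two viscosity inequalities and letting $\tau\to0$ gives $\tau'/T^2\le0$, a contradiction.
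\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dilute}]
We work on an arbitrary bounded time interval. In Steps 1--3, $m<m_*$.

\smallskip\noindent{\bf Step 1. Replacing the holes by a source.}
Push the equilibrium measure of $\cK_\ep$ slightly inward. This gives a probability measure $\pi_\ep$, supported in the interior of $\cK_\ep$, such that $|\Gamma*\pi_\ep-\ell_\ep|\le1$ on $\cK_\ep$. For fixed $\sigma$, it follows that
\begin{equation}\label{eq:pot}
0\le\Gamma^\sigma*\pi_\ep\le\ell_\ep+C_\sigma\ \text{ on }\T^n,\qquad
|\Gamma^\sigma*\pi_\ep-\ell_\ep|\le C_\sigma\ \text{ on }\cK_\ep .
\end{equation}
Let $\la\in(0,\frac12]$, and let $\mu(x,t)$ be smooth and bounded with bounded derivatives. Put
\[
w^\pm=(1\mp\la)u^\ep+\ep\mu(x,t)(\Gamma^\sigma*\pi_\ep)(x/\ep)\pm\ep\la(\omega*\pi_\ep)(x/\ep).
\]
The added terms are smooth on $\ol\Om_\ep$ and tend to zero away from the holes. We claim that, for $\sigma\le\sigma(\la,\|\mu\|_\infty)$ and small $\ep$,
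\begin{equation}\label{eq:wpm}
\pm\big[w^\pm_t+H(x/\ep,Dw^\pm)+\mu\phi_\sigma(x/\ep)-\ep\Delta w^\pm\big]\le C\la
\end{equation}
wherever $u^\ep$ satisfies the corresponding viscosity inequality. Here $C$ is independent of $\mu$.

Indeed, put $E=E_{\sigma,A}*\pi_\ep$ with $A=(1+\|\mu\|_\infty)/\la$. At the level of test functions,
\[
Dw^\pm=(1\mp\la)Du^\ep+\la e,\qquad |e|\le CE.
\]
The terms of $w_t^\pm-\ep\Delta w^\pm$ that contain derivatives of $\mu$ are at most $C_\mu\ep E$, which is at most $\la E^m$ for small $\ep$. By Lemma~\ref{lem:dil}, the left side of \eqref{eq:wpm} is at most
\[
\la\big(C+CE^m-\Delta\omega*\pi_\ep\big)+\|\mu\|_\infty\|\phi_\sigma-\phi_\sigma*\pi_\ep\|_\infty .
\]
The last term tends to zero with $\ep$. Jensen's inequality gives $E^m\le E_{\sigma,A}^m*\pi_\ep$, so \eqref{eq:absorb} proves the claim.

We will apply Lemma~\ref{lem:ptf} to $w^\pm\mp C\la t$. We always take $\sigma$ so small that $|F^\sigma-F|\le\la$ on the relevant bounded set.

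\smallskip\noindent{\bf Step 2. The case $0<\kappa<\infty$.}
Choose $\mu$ with $|\mu-(u-b)/\kappa|\le\la$. By \eqref{eq:pot} and $\omega\le0$, on $\partial\Om_\ep$ we have
\[
w^+\le b+\kappa\mu+C\la\le u+C\la .
\]
At $t=0$ we have $\mu\le\la$, so $w^+\le g+C\la$. Lemma~\ref{lem:ptf}, with $U=u+C\la(1+t)$, gives $u^\ep\le u+C\la+o(1)$ away from the holes.

For the lower bound, replace $\mu$ by $\zeta(t)\mu$, where $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta(0)=0$, and $\zeta=1$ for $t\ge\la$. Then $w^-\ge g-C\la$ at $t=0$. At a boundary point where $u^\ep\ge b$,
\[
w^-\ge b+\zeta(u-b)-C\la\ge u-C\la,
\]
because $u-b\le Ct$. The function
\[
U=u-C\la(1+t)-C\int_0^t(1-\zeta)\,ds
\]
satisfies $U_t+F^\sigma(DU,\zeta\mu)\le0$. Lemma~\ref{lem:ptf} gives $u^\ep\ge u-C\la-o(1)$ away from the holes. Let $\la\to0$.

\smallskip\noindent{\bf Step 3. The cases $\kappa=\infty$ and $\kappa=0$.}
If $\kappa=\infty$, take $\mu=\mp\la$ in $w^\pm$. Then $\pm(w^\pm-g)\le C\la$ at $t=0$. By \eqref{eq:pot}, $w^+\to-\infty$ on the boundary, and $w^-\to+\infty$ at boundary points where $u^\ep\ge b$. Lemma~\ref{lem:ptf}, with $U=u\pm C\la(1+t)$, proves the convergence.

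If $\kappa=0$, then $\ep\Gamma^\sigma*\pi_\ep\to0$ uniformly. Use $w^-$ with $\mu=-M$ and $U=u-C\la(1+t)-\tau_Mt$, where
\[
\tau_M=\max_{|p|\le\operatorname{Lip}u}\big(F(p,-M)-F(p,-\infty)\big).
\]
Lemma~\ref{lem:ptf} applies because $u\le b$. By Proposition~\ref{prop:shrink}, $\tau_M\to0$ as $M\to\infty$. Hence $u^\ep\ge u-o(1)$ away from the holes.

Next use $w^+$ with a constant $\mu\ge-\inf H$. Then $F^\sigma(\cdot,\mu)\ge0$, so $U=b+C\la$ is a supersolution. This proves the following bound for $\kappa=0$:
\begin{equation}\label{eq:shift}
u^\ep\le b+\kappa+o(1)\qquad\text{away from the holes}.
\end{equation}
Step 6 will derive the upper bound from it.

\smallskip\noindent{\bf Step 4. The bound \eqref{eq:shift} for $m\ge m_*$ and $\kappa<\infty$.}
Fix a small $\tau>0$. On $(0,r_0)$, define $\chi$ by \eqref{eq:rad}, with $A=0$, $\chi(\eta)=0$ and
\[
Z(r)=(1-\tau)(m-1)\int_r^{r_0}(1-s/r_0)^ms^{-\nu}\,ds .
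\]
Then $\Delta\chi\le(1-\tau)|D\chi|^m$, and $\chi\to\infty$ as $r\uparrow r_0$. By scaling, $\chi'\ge cr_0^{-\beta}$. For a small fixed $r_0$, the hypothesis on $H$ therefore gives $\cL_0[\chi]\ge0$.

Since $g\le b$, comparison around each hole yields
\[
u^\ep\le b+C\ep+\ep\chi(r_0/2)\qquad\text{where }\dist(x/\ep,\Z^n)\le r_0/2 .
\]
Lemma~\ref{lem:spread} extends this bound to the rest of each cell at a cost $C_\tau\ep$. As $\nu\ge1$, we have $Z/I\to1-\tau$ as $r\to0$. Thus $\chi(r_0/2)\le(1+C\tau)\ell_\ep+C_\tau$, and \eqref{eq:shift} follows.

\smallskip\noindent{\bf Step 5. The lower bound for $m\ge m_*$.}
Let $R'$ be the constant of Lemma~\ref{lem:ptf} for $\mu=0$ and $U=u$. Given a small $\tau>0$, there are $A,r_0>0$ such that
\[
H(y,q+e)-H(y,q)\le(1+\tau)|e|^m+A|e|\qquad\text{for }|y|\le r_0,\ |q|\le R' .
\]
Decrease $r_0$ so that $(1+2\tau)e^{-(m-1)Ar_0}\ge1+\tau$. Define $\chi\le0$ by \eqref{eq:rad}, with $Z=N+(1+2\tau)I$ and $\chi(r_0)=0$. Then
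\[
\Delta\chi\ge A|D\chi|+(1+\tau)|D\chi|^m.
\]
For large $N$, the function $\chi$ is small in $C^2(\{r_0/2\le r\le r_0\})$. After cutting it off there, we have
\[
-\Delta\chi+H(y,q+D\chi)\le H(y,q)+\tau\qquad\text{for }y\in\T^n\setminus\{0\},\ |q|\le R' .
\]
Moreover, $-\chi(\eta)\ge(1-C\tau)\ell_\ep-C_\tau$.

Let $w=u^\ep-\ep\chi(x/\ep)+\tau t$. Wherever $u^\ep$ satisfies the supersolution inequality, so does $w$, for test gradients at most $R'$. Also $w\ge g$ at $t=0$. At boundary points where $u^\ep\ge b$, we have $w\ge u-C\tau$ for small $\ep$. This follows from $u\le b+\kappa$ if $\kappa<\infty$, and from the boundedness of $u$ if $\kappa=\infty$. Lemma~\ref{lem:ptf} gives $u^\ep\ge u-C\tau-o(1)$ away from the holes. Let $\tau\to0$.

\smallskip\noindent{\bf Step 6. The remaining upper bounds.}
Suppose that $m\ge m_*$, or that $m<m_*$ and $\kappa=0$. By Proposition~\ref{prop:shrink}, the asserted limit equation is
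\[
\max\{u-b-\kappa,\ u_t+H_*(Du)\}=0.
\]
If $\kappa=\infty$, replace $\kappa$ by a constant so large that $u,u^\ep<b+\kappa$ on our time interval. Then \eqref{eq:shift} holds in every case.

Fix $\sigma,\tau>0$. For small $\ep$, the restriction of $u^\ep$ to $\ep\ol P_\sigma$ is a subsolution with boundary datum $b+\kappa+\tau$. The upper bound of Theorem~\ref{thm:rate} gives $u^\ep\le u_{\sigma,\tau}+o(1)$ where $\dist(x/\ep,\Z^n)\ge2\sigma$. Here $u_{\sigma,\tau}$ solves the obstacle problem with Hamiltonian $\ol H_{P_\sigma}$ and obstacle $b+\kappa+\tau$. By comparison,
\[
u_{\sigma,\tau}\le u+\tau+t\max_{|p|\le\operatorname{Lip}u}\big|\ol H_{P_\sigma}(p)-H_*(p)\big| .
\]
Let $\sigma,\tau\to0$ and use Proposition~\ref{prop:shrink}.
\end{proof}

\appendix
\section{The interior estimate}

\begin{proof}[Proof of Lemma \ref{lem:int}]
We use Bernstein's method. After halving $r$, consider
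\[
w(x)=r^{\beta-1}\big(v(y+rx)+rp\cdot x\big),\qquad x\in\ol B_1.
\]
It solves $\Delta w=\tilde H(x,Dw)$, where $\tilde H(x,q)=r^{\beta+1}(H(y+rx,r^{-\beta}q)-\Lambda)$. This Hamiltonian satisfies the bounds in $(\mathcal A_1)$ and $c|q|^m-C\le\tilde H\le C(1+|q|^m)$, uniformly in $r\le1$. By elliptic regularity, $w\in W^{3,k}_{\rm loc}$ for every finite $k$.

Let $z=|Dw|^2$. Since $|D^2w|^2\ge(\Delta w)^2/n$ and $2m>m+1$, differentiating the equation gives
\[
\Delta z\ge cz^m-C-C(1+z^{(m-1)/2})|Dz|\qquad\text{a.e.}
\]
Put $A=\max(1-|x|^2)^{2\beta}z$. The function $A(1-|x|^2)^{-2\beta}$ touches $z$ from above at an interior point. Bony's maximum principle gives $cA^m\le C(1+A+A^{(m+1)/2})$, so $A\le C$. Interior $W^{2,k}$ and Schauder estimates then bound $D^2w(0)$. Scaling back proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} G. Barles and F. Da Lio, \emph{On the generalized Dirichlet problem for viscous Hamilton--Jacobi equations}, J. Math. Pures Appl. 83 (2004).

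\bibitem{BPT} G. Barles, A. Porretta and T. Tabet Tchamba, \emph{On the large time behavior of solutions of the Dirichlet problem for subquadratic viscous Hamilton--Jacobi equations}, J. Math. Pures Appl. 94 (2010).

\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro and L. V\'eron, \emph{Local and global properties of solutions of quasilinear Hamilton--Jacobi equations}, J. Funct. Anal. 267 (2014).

\bibitem{CCCPQ} A. D. Calderon, L. Chen, Y. Chen, S. Park and J. Qi, \emph{Sharp rates for homogenization of viscous Hamilton--Jacobi equations with power-law kinetic energy}, arXiv:2612.24880.

\bibitem{CDI} I. Capuzzo-Dolcetta and H. Ishii, \emph{On the rate of convergence in homogenization of Hamilton--Jacobi equations}, Indiana Univ. Math. J. 50 (2001).

\bibitem{CD} J. Casado-D\'iaz, \emph{Homogenization of a quasi-linear problem with quadratic growth in perforated domains: an example}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997).

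\bibitem{CM} D. Cioranescu and F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar, Vols. II and III, Pitman, 1982.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{Ev} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HJMT} Y. Han, W. Jing, H. Mitake and H. V. Tran, \emph{Quantitative homogenization of state-constraint Hamilton--Jacobi equations on perforated domains and applications}, Arch. Ration. Mech. Anal. 249 (2025).

\bibitem{HT} Y. Han and S. Tu, \emph{Quantitative homogenization of Hamilton--Jacobi equations on perforated domains with Dirichlet boundary conditions}, arXiv preprint, October 2025.

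\bibitem{HT2} Y. Han and S. N. T. Tu, \emph{Effective Hamiltonians in perforated domains: inf-max formula and stability}, arXiv:2610.34910.

\bibitem{HI} K. Horie and H. Ishii, \emph{Homogenization of Hamilton--Jacobi equations on domains with small scale periodic structure}, Indiana Univ. Math. J. 47 (1998).

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints}, Math. Ann. 283 (1989).

\bibitem{LTY} Z. Liu, H. V. Tran and Y. Yu, \emph{Sharp global and almost everywhere convergence rates for periodic homogenization of viscous quadratic Hamilton--Jacobi equations}, arXiv:2604.19948.

\bibitem{QSTY} J. Qian, T. Sprekeler, H. V. Tran and Y. Yu, \emph{Optimal rate of convergence in periodic homogenization of viscous Hamilton--Jacobi equations}, arXiv:2402.03091.

\bibitem{SY} T. Sato and J. Ye, \emph{Quantitative homogenization for obstacle problems of convex Hamilton--Jacobi equations}, arXiv:2608.23951.

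\bibitem{TY} H. V. Tran and Y. Yu, \emph{Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations}, Indiana Univ. Math. J. 74 (2025).

\end{thebibliography}
\end{document}
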